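\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\mm}{\mathfrak m}
\newcommand{\one}{\mathbf 1}
\newcommand{\Mbar}{\overline{\mathcal M}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\ch}{\mathrm{ch}}

\title{\bf The $p$-adic Painlev\'e Property in Gromov--Witten Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the Gromov--Witten theory of a Fano manifold with semisimple small quantum cohomology has a $p$-adic Painlev\'e property for almost all primes $p$. In canonical coordinates, the correlation functions of all genera continue meromorphically to the open unit polydisc, and their poles lie on one divisor. We then show that, in flat coordinates, each correlation function is a finite sum of exponentials with overconvergent coefficients. This gives a locally analytic interpolation of Gromov--Witten invariants in every genus, and a necessary and sufficient condition for their valuations to grow linearly with the number of insertions.
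\end{abstract}

\setcounter{tocdepth}{2}\tableofcontents

\section{Introduction}

A classical theorem of Miwa and Malgrange \cite{Miwa,Malgrange} says that solutions of isomonodromy equations have no movable singularities other than poles. Dubrovin \cite{Dubrovin} showed that the semisimple WDVV equations are of this type. Hence semisimple quantum cohomology, which is defined by a formal series, continues meromorphically over $\mathbb C$ for as long as the canonical coordinates stay distinct. Through the Givental--Teleman formula, analyticity passes to higher genus \cite{CI}.

Gromov--Witten (GW) invariants are rational numbers, so one can ask for the same continuation over a $p$-adic field. The general existence theorem for differential equations then gives only the radius of convergence of the exponential,
\[
\omega:=p^{-1/(p-1)},
\]
whereas the fixed singularities are at distance $1$. The complex proof moves monodromy and Stokes data along paths, and does not carry over.

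The $p$-adic results closest to this question concern the small quantum connection, which is linear. Seidel \cite{Seidel} proved that idempotents split this connection over the closed unit disc. He noted that the splitting overconverges in two examples, and left the general case open. Bai, Pomerleano and Seidel \cite{BPS} conjectured that the connection has an overconvergent Frobenius structure, and proved this for toric Fano manifolds and Grassmannians. In another direction, Buium and Manin \cite{BM} studied a version of Painlev\'e VI in which derivatives are replaced by Fermat quotients.

In this paper we solve the nonlinear problem, in all genera, for every Fano manifold with semisimple small quantum cohomology and every prime of good reduction. Givental's $R$-matrix, which usually diverges over $\mathbb C$, converges $p$-adically on the disc of radius $1/\omega$. The WDVV equations can therefore be solved by a Birkhoff factorization.

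The factorization follows Segal--Wilson \cite{SW}. It was applied to Frobenius manifolds by van de Leur and Martini \cite{vdLM}, and $p$-adic tau functions of this kind were introduced for algebraic curves by Anderson \cite{Anderson}. The linear estimates of Section \ref{sec:linear} are preparatory. Our main results are the three theorems below.

\subsection{Gromov--Witten theory over a $p$-adic field}

Let $X$ be a complex Fano manifold of dimension $n\ge1$ without odd rational cohomology. Let $H_\Z\subset H^*(X,\Q)$ be the graded lattice spanned by the leading terms of the Chern characters of classes in the topological $K$-group $K^0(X)$. It equals $H^*(X,\Z)$ when the latter is torsion free \cite{AH}. Let $N$ be its rank.

Let $K$ be a finite extension of $\Q_p$, with ring of integers $\OO$, maximal ideal $\mm$ and residue field $\F$. We normalize $|p|=1/p$, and replace $K$ by a finite extension whenever this is convenient. Put $H_\OO=H_\Z\otimes\OO$ and $H=H_\Z\otimes K$. Fix a character $q:H_2(X,\Z)\to\OO^\times$. The genus $g$ potential is the formal function of $t\in H$ given by
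\[
F_g(t)=\sum_{m,\beta}\frac{q^\beta}{m!}\langle t,\dots,t\rangle_{g,m,\beta}.
\]
Since $X$ is Fano, each Taylor coefficient is a finite sum. A \emph{correlation function} is a derivative $\partial_{a_1}\cdots\partial_{a_m}F_g$ with $a_i\in H$ and $2g-2+m>0$. The third derivatives of $F_0$ define the quantum product $\star$, and its value at $t=0$ is the small quantum product.

\begin{dfn}
The pair $(X,q)$ has \emph{good reduction} if
\begin{itemize}
\item[(G1)] $p$ is odd and the Poincar\'e pairing is perfect on $H_\OO$;
\item[(G2)] $H_\OO$, with the small quantum product, is isomorphic to the algebra $\OO^N$;
\item[(G3)] any two eigenvalues of $c_1(X)\star$ at $t=0$ are equal or differ by a unit.
\end{itemize}
\end{dfn}

If the small quantum cohomology of $X$ is generically semisimple, it is semisimple at some algebraic $q$, and then $(X,q)$ has good reduction at all but finitely many primes. Examples are toric Fano manifolds, Grassmannians and complete flag manifolds. For $X=\PP^{N-1}$ and $q=1$, every $p\nmid 2N$ is good. \emph{We assume good reduction throughout.}

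\subsection{WDVV equations and meromorphic continuation}

Let $e_1(t),\dots,e_N(t)$ be the primitive idempotents of $\star$. The \emph{canonical coordinates} $\delta_1,\dots,\delta_N\in K[[t]]$ are defined by $e_i=\partial/\partial\delta_i$ and $\delta_i(0)=0$. Let $R(t,z)$ be the $R$-matrix, written in the flat frame as in Section \ref{sec:background}. We regard $t$, $R$ and the correlation functions as power series in $\delta$.

\begin{thm}\label{thm:painleve}
There are holomorphic functions $\tau,\sigma_1,\dots,\sigma_N$ on the open unit polydisc $\mathbb D=\{|\delta_i|<1\}$, nonzero at the origin, with the following properties.
\begin{itemize}
\item[(i)] The series $\tau t$, and every $z$-coefficient of $\tau R$, converge on $\mathbb D$.
\item[(ii)] Every correlation function, of any genus, converges on $\mathbb D$ after multiplication by a power of $\tau\sigma_1\cdots\sigma_N$.
\end{itemize}
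The radius is optimal: $t$ is not meromorphic on the closed unit polydisc.
\end{thm}

For $X=\PP^2$ the WDVV equation reduces to Painlev\'e VI \cite{Dubrovin}, so the theorem applies to the corresponding transcendent.

\subsection{The $p$-rank and congruences in all genera}

To obtain statements about the invariants themselves, we return to flat coordinates. Fix a direct summand $V\subset H_\OO$ and restrict $t$ to $V\otimes K$. The main example is $V=H_\OO\cap H^{\ge4}(X,K)$, since the other insertions are removed by the string and divisor equations. Choose $\pi\in K$ with $\pi^{p-1}=-p$.

We shall see that the series $\delta_i(\pi y)/\pi$ have coefficients in $\OO$. Let $\bar x_i$ be their reductions modulo $\mm$, restricted to $y\in V$. The \emph{$p$-rank} $f$ of $V$ is the dimension of the $\F$-span of the series $\bar x_i^{\,p^j}$, $j\ge0$, modulo polynomials.

\begin{thm}\label{thm:expansion}
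The $p$-rank $f$ is finite. There are linear forms $\lambda_1,\dots,\lambda_f:V\to\OO$ and a radius $r'>\omega$ such that every correlation function $\mathcal F$, of any genus, has an expansion
\[
\mathcal F|_V=\sum_{\nu\in\{0,\dots,p-1\}^f}
e^{\nu_1\lambda_1(t)+\dots+\nu_f\lambda_f(t)}\,\varphi_\nu(t),
\]
where each $\varphi_\nu$ converges for $|t|\le r'$.

In particular, for $v\in V$ there are $c>0$ and a locally analytic function $G$ on $\Z/(\#\F-1)\times\Z_p$ such that $|\partial_v^m\mathcal F(0)-G(m)|=O(p^{-cm})$.
\end{thm}

\begin{thm}\label{thm:dichotomy}
The following are equivalent.
\begin{itemize}
\item[(a)] The $p$-rank of $V$ is zero.
\item[(b)] For all large $m$, all $a_1,a_2,a_3\in H_\OO$ and all $v_1,\dots,v_m\in V$,
\[
\sum_\beta q^\beta\langle a_1,a_2,a_3,v_1,\dots,v_m\rangle_{0,m+3,\beta}\equiv0\pmod\mm .
\]
\item[(c)] There is $c>0$ such that every correlation function $\mathcal F$, of any genus, satisfies
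\[
|\partial_{v_1}\cdots\partial_{v_m}\mathcal F(0)|\le C_{\mathcal F}\,p^{-cm}
\qquad(m\ge0,\ v_i\in V).
\]
\end{itemize}
\end{thm}

Thus a congruence modulo $\mm$ in genus zero forces linear growth of valuations in all genera. The model for these two theorems is the distinction between ordinary and supersingular primes for Bernoulli--Hurwitz numbers \cite{Katz}. Proposition \ref{prop:HW} computes the $p$-rank from a Hasse--Witt operator, and has the following consequence.

\begin{cor}\label{cor:projective}
Let $N$ be an odd prime, and let $p>N$ be a prime which is a primitive root modulo $N$. There are constants $c>0$ and $C_g$ such that every genus $g$, degree $d\ge1$ GW invariant of $\PP^{N-1}$, whose insertions are powers of the hyperplane class, has $p$-adic valuation at least $cd-C_g$.
\end{cor}

\subsection{Future directions}

We do not treat primes of bad reduction, or manifolds whose quantum cohomology is semisimple only away from the small locus. We also do not locate the zeros of $\tau\sigma_1\cdots\sigma_N$. Knowing them should help to determine the best constant $c$ in Theorem \ref{thm:dichotomy}. Finally, our Hasse--Witt operator resembles the $p$-th power map of Seidel's formal group \cite{SeidelFG}, and it would be interesting to relate the two.

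\subsection*{Outline of the paper}

Section \ref{sec:background} collects the facts that we use about semisimple Frobenius manifolds. In Section \ref{sec:linear} we bound the denominators of genus zero invariants and deduce the convergence of the $R$-matrix at the origin. Theorem \ref{thm:painleve} is proved in Section \ref{sec:tau}, and the remaining results in Section \ref{sec:rank}.

\section{Semisimple Frobenius manifolds and $R$-matrices}\label{sec:background}

\subsection{The quantum connection}

Let $\mu$ act on $H^{2k}(X)$ by $k-n/2$. Let $U$ be the operator $c_1\star$ at $t=0$, and let $u_i\in\OO$ be its eigenvalue on $e_i(0)$. The Euler vector field is $\sum_i(u_i+\delta_i)\,\partial/\partial\delta_i$. Along $H^2(X)$ it is the constant field $c_1$. Put
\[
\nabla=z^2\partial_z+z\mu+U,\qquad w=1/z .
\]
The equation $\nabla s=0$ has the fundamental solution
\begin{equation}\label{eq:S}
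Y(w)=S(w)\,w^\mu w^{c_1},\qquad
(S(w)a,b)=(a,b)+\sum_{\beta\ne0}\sum_{k\ge0}q^\beta w^{k+1}\langle a\psi^k,b\rangle_{0,2,\beta}.
\end{equation}
Here $c_1$ acts by cup product, and $S(w)^{-1}$ is the adjoint of $S(-w)$. See \cite[\S2]{GGI}, where $z$ has the opposite sign.

\subsection{The $R$-matrix and higher genus}

Put $\Delta_i=(e_i,e_i)^{-1}$ and choose square roots. The numbers $\Delta_i(0)$ are units by (G1) and (G2). We use the following results of Dubrovin, Givental and Teleman \cite{Dubrovin,Givental,Teleman}. They do not require the $u_i$ to be distinct.

\begin{itemize}
\item[(R1)] There is $R\in\mathrm{Hom}(K^N,H)[[t,z]]$, whose columns at $z=0$ are $\Delta_i^{1/2}e_i$, such that $R(t,z)^{-1}$ is the adjoint of $R(t,-z)$ and
\[
z\partial_a(R\,\Gamma)=a\star R\,\Gamma\quad(a\in H),\qquad
\Gamma:=\mathrm{diag}(e^{\delta_1/z},\dots,e^{\delta_N/z}).
\]
The columns $f_i(z)$ of $A(z):=R(0,z)$ satisfy $\nabla f_i=u_if_i$.
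\item[(R2)] Every correlation function is a polynomial over $K$ in the $\Delta_i^{1/2}$ and in the entries of finitely many $z$-coefficients of $R^{-1}$.
\end{itemize}
The polynomial in (R2) is the finite sum over stable graphs in the Givental--Teleman formula; see \cite[\S2]{PPZ}.

Let $L\in\mathrm{End}(H)[z^{-1}][[t]]$ be the solution of $z\partial_aL=a\star L$ with $L|_{t=0}=1$. It exists by the WDVV equations. We have $L=1+O(z^{-1})$ and
\begin{equation}\label{eq:t}
L^{-1}\one=\one-t/z+O(z^{-2}).
\end{equation}
The series $R\Gamma$ and $LA$ solve the same equations and agree at $t=0$. Hence, over $K((z))[[\delta]]$,
\begin{equation}\label{eq:birkhoff}
R^{-1}=\Gamma A^{-1}L^{-1}.
\end{equation}

We shall also use the following consequence of Legendre's formula:
\begin{equation}\label{eq:legendre}
\omega^{m-1}\le|m!|\le pm\,\omega^m\qquad(m\ge1).
\end{equation}
Equality holds on the left exactly when $m$ is a power of $p$, and then $\pi^{m-1}/m!\equiv1$ modulo $\mm$.

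\section{From denominators to convergence of the $R$-matrix}\label{sec:linear}

\subsection{Denominators of genus zero invariants}

The next proposition uses only that $X$ is Fano. Part (i) is known from symplectic geometry \cite[Chapter 7]{MS}. For toric Fano manifolds and Grassmannians, the convergence of $S$ that we deduce from (ii) also follows from \cite{BPS}, at $q=1$. The proof adapts the analysis of Kawasaki strata by Givental and Tonita \cite{GT}.

\begin{prop}\label{prop:denominators}
\begin{itemize}
\item[(i)] If $m\ge3$ and $a_i\in H_\Z$, then $\langle a_1,\dots,a_m\rangle_{0,m,\beta}\in\Z$.
\item[(ii)] If $a,b\in H_\Z$ and $d=c_1\cdot\beta>0$, then
\[
d!\,\mathrm{lcm}(1,\dots,d)^n\,\langle a\psi^k,b\rangle_{0,2,\beta}\in\Z .
\]
\end{itemize}
\end{prop}

Let $M=\Mbar_{0,m}(X,\beta)$ with $m\ge2$. Its virtual dimension is $n+m-3+d$. Let $\mathcal L$ be the cotangent line at the first marking. A point of the inertia stack $IM$ is a stable map $\phi:C\to X$ with an automorphism $h$. Each component $Z$ of $IM$ has a virtual class, defined by the $h$-invariant part of the obstruction theory. Let $\zeta_Z$ be the eigenvalue of $h$ on $\mathcal L$.

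For $E\in K^0(X^m)$, the virtual Kawasaki formula \cite{Tonita,GT} gives
\begin{equation}\label{eq:kawasaki}
\chi(M,\OO^{\vir}\otimes\mathcal L^j\otimes\ev^*E)
=\sum_Z\zeta_Z^{\,j}\int_{[Z]^{\vir}}e^{j\psi}\,\ev^*\ch(E)\,\gamma_Z .
\end{equation}
The characteristic classes $\gamma_Z$ do not depend on $j$ or $E$. Where $h=\mathrm{id}$, the class $\gamma_Z$ is the virtual Todd class, with constant term $1$. The left side is an integer. For topological $E$, it is an index on the smooth orbifold $\Mbar_{0,m}(\PP^r,\beta)\times X^m$ containing $M$, where $X\subset\PP^r$.

\begin{lem}\label{lem:sectors}
\begin{itemize}
\item[(i)] If $h\ne\mathrm{id}$ on $Z$, then $\mathrm{vdim}\,Z<\mathrm{vdim}\,M$.
\item[(ii)] If $m=2$ and $\zeta_Z$ has order $o\ge2$, then $o\le d$, and $\psi^k\cap[Z]^{\vir}=0$ for $k\ge n+\lfloor d/o\rfloor$.
\end{itemize}
\end{lem}

\begin{proof}
The map $\phi$ descends to a map $\bar\phi$ on the genus zero curve $\bar C=C/\langle h\rangle$. Let $\bar d=\deg\bar\phi^*T_X$. We first show that
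\begin{equation}\label{eq:vdim}
\mathrm{vdim}\,Z\le n+m-3+\bar d .
\end{equation}
The invariant part of $R\Gamma(C,\phi^*T_X)$ is $R\Gamma(\bar C,\bar\phi^*T_X)$, which has rank $n+\bar d$. The rest of the virtual dimension is the dimension of the smooth stack of pointed prestable curves with an action of $\langle h\rangle$. We compute it at a general point, where no node can be smoothed equivariantly.

Suppose that there are $b$ orbits of nodes, and hence $b+1$ orbits of components. An orbit $v$ of components contributes $s_v-3+\epsilon_v$, where $s_v$ is the number of orbits of special points on it. If the stabilizer rotates the component nontrivially, $\epsilon_v$ is the number of fixed points that are not special; otherwise $\epsilon_v=0$. The special point leading to the first marking is fixed, so $\epsilon_v\le1$. On the component carrying the first marking, the special point leading to the second marking is also fixed, so $\epsilon_v=0$ there. Since $\sum s_v=m+2b$, the total is at most $m+2b-3(b+1)+b=m-3$. This proves \eqref{eq:vdim}.

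Each component of $C$ contributes to $\bar d$ its anticanonical degree, divided by the size of the orbit of a general point on it. If $h\ne\mathrm{id}$, then by stability $h$ moves or rotates some non-contracted component. As $X$ is Fano, $\bar d<d$, which proves (i).

For (ii), consider the chain of components joining the two markings. Call a node of the chain \emph{balanced} if $h$ acts trivially on its smoothing parameter. Suppose first that all these nodes are balanced. Then $h$ rotates each component of the chain with order $o$, and all other branches are attached away from the fixed points. So every general orbit on $C$ has size divisible by $o$, and $1\le\bar d\le d/o$. Now (ii) follows from \eqref{eq:vdim}.

Otherwise, cut $C$ at the first unbalanced node. This node persists in every equivariant deformation, so $Z$ is open and closed in a fibre product $Z'\times_XZ''$ of components of inertia stacks of two-pointed stable maps. The smoothing parameter is not invariant, so $[Z]^{\vir}$ is the Gysin pullback of $[Z']^{\vir}\times[Z'']^{\vir}$ along the diagonal of $X$. The class $\psi$ is pulled back from $Z'$. The previous case applies to $Z'$, whose degree is at most $d$.
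\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:denominators}]
We may assume that the insertions are homogeneous and satisfy the dimension constraint. Let $E$ be an exterior product of classes whose Chern characters have the insertions as leading terms.

For (i), take $j=0$ in \eqref{eq:kawasaki}. By Lemma \ref{lem:sectors}(i) only $h=\mathrm{id}$ contributes, and the right side is the GW invariant.

For (ii), write the integer \eqref{eq:kawasaki} as $\chi_j=\sum_\zeta\zeta^jP_\zeta(j)$ with polynomials $P_\zeta$, and put $I=\langle a\psi^k,b\rangle_{0,2,\beta}$. By Lemma \ref{lem:sectors}(i), $P_1(j)=Ij^k/k!+O(j^{k-1})$. If $\zeta$ has order $o\ge2$, then by Lemma \ref{lem:sectors}(ii) we have $\deg P_\zeta<n+\lfloor d/o\rfloor$, and $P_\zeta=0$ for $o>d$. Let $\Phi_o$ be the cyclotomic polynomials. The series
\[
(1-y)^{k+1}\prod_{o=2}^d\Phi_o(y)^{\,n+\lfloor d/o\rfloor}\ \sum_{j\ge0}\chi_jy^j
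\]
is therefore a polynomial, and its coefficients are integers. The value $\Phi_o(1)$ is $\ell$ if $o$ is a power of a prime $\ell$, and is $1$ otherwise. So the value of our polynomial at $y=1$ is $d!\,\mathrm{lcm}(1,\dots,d)^nI$.
\end{proof}

\subsection{The radius of convergence of the $R$-matrix}

We now pass from the regular singular point $w=0$ to the irregular point $z=0$. The result is in the spirit of Andr\'e's duality for $E$-operators \cite{Andre}. The two steps of the proof are explicit versions of the decomposition and transfer theorems of Dwork and Robba \cite{DR}.

\begin{prop}\label{prop:radius}
The series $A(z)$ and $A(z)^{-1}$ converge for $|z|<1/\omega$.
\end{prop}

\begin{proof}
The coefficient of $w^{k+1}$ in \eqref{eq:S} involves only classes with $c_1\cdot\beta\le k+n+1$. By Proposition \ref{prop:denominators}(ii) and \eqref{eq:legendre}, $S$ and $S^{-1}$ converge for $|w|<\omega$. The eigenvalues of $\mu$ lie in $\Z_p$, and $c_1$ is nilpotent. Hence
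\[
P(w,s):=Y(w)Y(w+ws)^{-1}
=S(w)\,e^{-wc_1\log(1+s)}(1+s)^{-\mu}\,S(w+ws)^{-1}
\]
converges for $|w|<\omega$ and $|s|<1$. Below, $\theta>1$ is arbitrary, and implied constants depend on $\theta$.

For constant $v\in H$ write $\nabla^mv=\sum_{j=0}^mz^jC_{m,j}v$. Since $\nabla=-Y\partial_wY^{-1}$, Taylor's formula gives
\[
P(w,s)v=\sum_m\frac{(-sw)^m}{m!}\nabla^mv .
\]
So $\pm C_{m,j}/m!$ is the coefficient of $s^mw^{m-j}$ in $P$. With \eqref{eq:legendre}, this gives
\begin{equation}\label{eq:C}
|C_{m,j}|=O(\theta^m\omega^j).
\end{equation}

\emph{Step 1: distinct eigenvalues.} Let $\chi$ be the minimal polynomial of $U$. By (G3),
\[
\varprojlim_m\OO[x]/(\chi^m)=\prod_u\OO[[x-u]],
\]
where $u$ runs over the distinct eigenvalues. Write the idempotent of the factor $u$ as $\sum_mg_m\chi^m$, with $g_m\in\OO[x]$ of degree less than $N$. The operator $\chi(\nabla)$ raises the order of vanishing at $z=0$, so
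\[
\Pi^u=\sum_mg_m(\nabla)\chi(\nabla)^m
\]
is defined on $H[[z]]$. For $\varphi\in K[[z]]$ we have
\begin{equation}\label{eq:diagonal}
(\nabla-u_i)(\varphi f_i)=z^2\varphi'f_i .
\end{equation}
Thus $\nabla-u_i$ is $z$-adically topologically nilpotent on $K[[z]]f_i$, and $\Pi^u$ is the $K[[z]]$-linear projector onto the span of the $f_i$ with $u_i=u$. Its $z^j$-coefficient $\Pi^u_j$ is an $\OO$-linear combination of the $C_{m,j}$ with $m<N(j+1)$. Since $\theta$ is arbitrary, \eqref{eq:C} gives
\begin{equation}\label{eq:Pi}
|\Pi^u_j|=O(\theta^j\omega^j).
\end{equation}

\emph{Step 2: one eigenvalue.} Fix $i$, put $u=u_i$, and let $D=z^{-2}(\nabla-u)$. The operator $D$ commutes with $\Pi^u$. By \eqref{eq:diagonal} it preserves $\Pi^uH[[z]]$, and acts there by differentiating the coordinates in the basis of the $f_j$. Let $\alpha(z)$ be the $i$-th row of $A^{-1}$. For constant $v$ we obtain
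\begin{equation}\label{eq:row}
[z^m]\,\alpha(z)v=\alpha(0)\,[z^0]\Big(\Pi^u\,\frac{D^mv}{m!}\Big).
\end{equation}
Write $z^mD^mv/m!=\sum_{k=0}^mw^kQ_{m,k}v$. We have $D=\widetilde Y\partial_z\widetilde Y^{-1}$ with $\widetilde Y=Ye^{-uw}$. Taylor's formula now gives
\[
\sum_{m,k}Q_{m,k}s^mw^k=P(w,s')\,e^{uws'},\qquad s'=-\frac{s}{1+s}.
\]
This series converges for $|w|<\omega$ and $|s|<1$, so $|Q_{m,k}|=O(\theta^m\omega^{-k})$. The right side of \eqref{eq:row} equals $\alpha(0)\sum_{k\le m}\Pi^u_{m+k}Q_{m,k}v$, which is $O(\theta^{3m}\omega^m)$ by \eqref{eq:Pi}. Hence $A^{-1}$ converges for $|z|<1/\omega$. So does $A$, by (R1).
\end{proof}

\section{The tau function and continuation in all genera}\label{sec:tau}

In this section we prove Theorem \ref{thm:painleve}.

\subsection{The Birkhoff factorization}\label{sec:factorization}

Choose $r,\rho\in p^\Q$ with $r/\omega<\rho<1/\omega$. This is possible for every $r<1$ in $p^\Q$. After extending scalars we may assume $r,\rho\in|K^\times|$. Let $\mathcal B$ be the Banach algebra of series in $\delta$ that converge for $|\delta_i|\le r$. Identify $H_\OO$ with $\OO^N$ by the basis $e_i(0)$.

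Let $\mathcal H$ be the Banach $\mathcal B$-module of series $\sum_{k\in\Z}h_kz^k$, with $h_k\in\mathcal B^N$ and $|h_k|\rho^k\to0$ as $k\to\pm\infty$. Its norm is $\max_k|h_k|\rho^k$. Let $\mathcal H_+$ and $\mathcal H_-$ be the parts with $k\ge0$ and $k<0$, and let $P_\pm$ be the projections.

By Proposition \ref{prop:radius}, $A^{\pm1}$ acts on $\mathcal H$ and preserves $\mathcal H_+$. By \eqref{eq:legendre}, $\Gamma^{\pm1}$ acts on $\mathcal H$ and preserves $\mathcal H_-$, and
\begin{equation}\label{eq:Gamma}
\|e^{\delta_i/z}-1\|\le r/\rho<\omega .
\end{equation}

For $v\in H$, write $L^{-1}v=v+h$. By \eqref{eq:birkhoff}, $h$ is a formal solution of
\begin{equation}\label{eq:WH}
P_-\Gamma A^{-1}(v+h)=0,\qquad P_+h=0 .
\end{equation}
The operator $J=P_-A\Gamma^{-1}$ is invertible on $\mathcal H_-$, with inverse $\Gamma P_-A^{-1}$. Insert $P_-+P_+$ between $\Gamma$ and $A^{-1}$ in \eqref{eq:WH}, and apply $J$. The equation becomes
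\begin{equation}\label{eq:fredholm}
(1+\mathcal K)h=-\mathcal Kv,\qquad\mathcal K=JP_-\Gamma P_+A^{-1}.
\end{equation}
The operator $\mathcal K$ vanishes at $\delta=0$. So \eqref{eq:fredholm} has a unique solution as a formal series in $\delta$, and any solution that is analytic at $\delta=0$ has Taylor series $L^{-1}v-v$.

\subsection{Genus zero}

If $A^{-1}$ is replaced by a polynomial truncation, the operator $P_+A^{-1}:\mathcal H_-\to\mathcal H_+$ has finite rank. The truncations converge in norm, so $\mathcal K$ is completely continuous on $\mathcal H_-$.

We apply Serre's Fredholm theory \cite{Serre}, in the form valid over $\mathcal B$ \cite[\S\S2--3]{Buzzard}. It provides an element $\tau=\det(1+\mathcal K)\in\mathcal B$, equal to the sum of all finite principal minors of $\mathcal K$, and a bounded operator $\mathcal Q$ with
\[
\mathcal Q(1+\mathcal K)=(1+\mathcal K)\mathcal Q=\tau .
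\]
In the monomial basis, the entries of $\mathcal K$ are series in $K[[\delta]]$ that do not depend on $r$ or $\rho$. Principal minors are unchanged when the basis is rescaled. Hence $\tau$ does not depend on these choices and is holomorphic on $\mathbb D$. Also $\tau(0)=1$.

By the uniqueness noted above, $\tau L^{-1}v=\tau v-\mathcal Q\mathcal Kv$ lies in $\mathcal H$. By \eqref{eq:t} and \eqref{eq:birkhoff}, $\tau t$ and all $z$-coefficients of $\tau R^{-1}$ have entries in $\mathcal B$. The same holds for $\tau R$, by (R1). Letting $r\to1$ proves (i).

\subsection{Higher genus and optimality}

The components of $R(t,0)^{-1}\one$ are the $\Delta_i^{-1/2}$. So $\sigma_i:=\tau\Delta_i^{-1/2}$ is holomorphic on $\mathbb D$ and nonzero at the origin. Since $\Delta_i^{1/2}=\tau/\sigma_i$, part (ii) follows from (R2).

The orbit of the Euler field through the origin is
\[
\delta_i=su_i,\qquad t=c_1\log(1+s).
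\]
The operator $U$ is semisimple, and it is not scalar because $U\one=c_1$. Thus $\max|u_i|=1$ by (G3). Suppose that $t$ were meromorphic on the closed unit polydisc. The Tate algebra is factorial and $t$ is regular at the origin, so $t$ would have a denominator that is nonzero there. Restricting to the orbit, $\log(1+s)$ would be meromorphic on $|s|\le1$. This is impossible, since it vanishes whenever $1+s$ is a root of unity of $p$-power order. The proof of Theorem \ref{thm:painleve} is complete. \qed

\section{The $p$-rank and congruences}\label{sec:rank}

\subsection{Reduction of the flat coordinates}

Let $\Pi_i(z)=\sum_k\Pi_{i,k}z^k$ be the projector onto $f_i$ along the other columns of $A$. Let $\mathcal D$ be the ring of formal functions on $H$ whose iterated derivatives at $0$, in directions from $H_\OO$, all lie in $\OO$. It is the ring of divided power series over $\OO$.

By Proposition \ref{prop:denominators}(i) and (G1), the structure constants of $\star$ lie in $\mathcal D$. This ring is complete for the filtration by order of vanishing. So the idempotents in (G2) lift, and $e_i(t)\in H_\OO\otimes\mathcal D$. For $q=1$, the next lemma is contained in \cite{Seidel}.

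\begin{lem}\label{lem:integral}
Each $\Pi_{i,k}$ preserves $H_\OO$.
\end{lem}

\begin{proof}
Let $\Pi=\sum_k\Pi^{(k)}z^k$ be the projector onto the $i$-th column of $R(t,z)$. Then $\Pi^{(0)}=e_i\star$, $\Pi^2=\Pi$, and $z\partial_a\Pi=[a\star,\Pi]$ by (R1). These equations give
\[
[\Pi^{(0)},\Pi^{(k+1)}]=\partial_{e_i}\Pi^{(k)},
\]
\[
\Pi^{(k+1)}-\Pi^{(0)}\Pi^{(k+1)}-\Pi^{(k+1)}\Pi^{(0)}=\sum_{j=1}^k\Pi^{(j)}\Pi^{(k+1-j)} .
\]
Relative to the idempotent $\Pi^{(0)}$, the first equation determines the off-diagonal blocks of $\Pi^{(k+1)}$, and the second determines the diagonal blocks. Neither requires a division. By induction all $\Pi^{(k)}$ have entries in $\mathcal D$. Now set $t=0$.
\end{proof}

\begin{prop}\label{prop:additive}
There is $r_0>\omega$ such that $t$ and all correlation functions converge for $|\delta_i|\le r_0$. The map $T(x)=t(\pi x)/\pi$ has coefficients in $\OO$, and its reduction is the additive polynomial map
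\begin{equation}\label{eq:additive}
\bar T(x)=\sum_{i=1}^N\sum_{j\ge0}x_i^{p^j}\,\Pi_{i,p^j-1}\one ,
\end{equation}
whose linear part is the identity.
\end{prop}

\begin{proof}
By Proposition \ref{prop:radius}, $\Pi_i$ converges for $|z|<1/\omega$. By Lemma \ref{lem:integral}, its norm $|\Pi_i|_\rho$ on $|z|=\rho$ tends to $1$ as $\rho\to1$. Choose $\rho>1$ with $|\Pi_i|_\rho<1/\omega$ for all $i$, and take $r=r_0\in(\omega,\rho\omega)$ in Section \ref{sec:factorization}. By \eqref{eq:Gamma}, the operator
\[
B=A\Gamma A^{-1}-1=\sum_i(e^{\delta_i/z}-1)\Pi_i
\]
has norm less than $1$. Since $A^{\pm1}$ preserves $\mathcal H_+$, equation \eqref{eq:WH} is equivalent to $h=-P_-B(v+h)$. This is solved by a geometric series, so $\|L^{-1}-1\|\le\|B\|$. Hence $t$ and the coefficients of $R^{-1}$ have entries in $\mathcal B$.

Moreover, $AR^{-1}=(1+B)L^{-1}$ differs from $1$ by an operator of norm less than $1$. Its constant term in $z$ sends $\one=\sum e_i(0)$ to $\sum(\Delta_i(0)/\Delta_i)^{1/2}e_i(0)$. So each $\Delta_i^{1/2}$ is a unit of $\mathcal B$, and the first assertion follows from (R2).

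Now take $r=\omega$ and let $\rho\to1$. By \eqref{eq:t}, the first term of the geometric series gives
\[
t=\sum_i\sum_{k\ge1}\frac{\delta_i^k}{k!}\,\Pi_{i,k-1}\one+\varepsilon ,
\]
where $\varepsilon$ has norm at most $\omega^2$ on $|\delta_i|\le\omega$. Put $\delta=\pi x$ and divide by $\pi$. Then \eqref{eq:legendre} and the sentence after it give \eqref{eq:additive}. The sum is finite because $\Pi_{i,k}\to0$.
\end{proof}

\subsection{The exponential expansion}

The formal inverse of $T$ is $x(y)=\delta(\pi y)/\pi$. It has coefficients in $\OO$, and its reduction is additive. Recall that the $\bar x_i$ are the components of this reduction, restricted to $\bar V=V\otimes\F$. For a linear form $\ell$ on $\bar V$, put
\[
\xi_\ell=\ell+\ell^p+\ell^{p^2}+\cdots,\qquad\text{so that}\quad\xi_\ell-\xi_\ell^p=\ell .
\]

\begin{lem}\label{lem:W}
Let $W$ be the span of the $\bar x_i^{\,p^j}$ modulo polynomials. Then $f=\dim W$ is finite. After a finite extension of $K$, the space $W$ has a basis of the form $\xi_{\ell_1},\dots,\xi_{\ell_f}$.
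\end{lem}

\begin{proof}
The map $\bar T$ is an \'etale endomorphism of the algebraic group $\mathbb G_a^N$, so it is an isogeny with finite kernel. An additive polynomial in $x$ that vanishes on the kernel is a polynomial in $\bar T(x)$, and $\bar T(\bar x)=y$. Hence $W$ is a quotient of a space of functions on the kernel, and $f<\infty$.

The $p$-th power map is injective and $p$-linear on $W$. After a finite extension of $\F$, it therefore has a basis of fixed vectors. Every additive series has the form $\sum_jb_j^{\,p^j}$ with linear forms $b_j$. Its class is fixed exactly when the sequence $b_j$ is eventually constant, that is, when it is the class of some $\xi_\ell$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:expansion}]
Lift $\ell_j$ to $\lambda_j:V\to\OO$. For $1\le s<p$, let $\mathcal T_s$ be the algebra of series on $V\otimes K$ that converge for $|y|\le s$. Define
\[
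\mathcal C_s=\mathcal T_s[\Xi_1,\dots,\Xi_f]\Big/
\Big(\pi^{-p}\big((1+\pi\Xi_j)^p-e^{p\pi\lambda_j(y)}\big)\Big)_{1\le j\le f}.
\]
The relations are monic of degree $p$ and have integral coefficients. Since $\pi^p=-p\pi$, they reduce to $\Xi_j-\Xi_j^p=\ell_j$. The monomials $\Xi^\nu$ with $0\le\nu_j<p$ form a basis of $\mathcal C_s$ over $\mathcal T_s$. Put
\[
\Big\|\sum_\nu\varphi_\nu\Xi^\nu\Big\|_s=\max_\nu|\varphi_\nu|_s\,s^{|\nu|}.
\]
Every term of each relation has norm at most $s^p$, so this is a Banach algebra norm. The norm of a fixed element is continuous in $s$. The substitution $\Xi_j\mapsto(e^{\pi\lambda_j(y)}-1)/\pi$ defines a homomorphism $\mathcal C_s\to K[[y]]$.

We solve the equation $T(x)=y$ in $\mathcal C_s$. By Lemma \ref{lem:W}, $\bar x_i=a_i(y)+\sum_jc_{ij}\xi_{\ell_j}$, with additive polynomials $a_i$ and $c_{ij}\in\F$. Let $x_i^0\in\OO[y,\Xi]$ be a lift of $a_i+\sum_jc_{ij}\Xi_j$ without constant term. Modulo $\mm$ and the relations, each component of $T(x^0)-y$ is a polynomial in $y$ plus an $\F$-linear combination of the $\Xi_j$. It vanishes under $\Xi_j\mapsto\xi_{\ell_j}$. These series are independent modulo polynomials, so it is zero. In addition, the Jacobian $T'$ reduces to the identity.

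Thus $T(x^0)-y$ and $T'(x^0)-1$ have norm less than $1$ at $s=1$. Recall that $T$ is integral and converges on the polydisc of radius $r_0/\omega>1$. By continuity, there are $\kappa<1$ and $s>1$ such that $\|x^0\|_s<r_0/\omega$ and
\[
\|T(x^0)-y\|_s\le\kappa,\qquad
\|T'(x^0)-1\|_s\le\kappa,\qquad
\Big\|\frac{\partial^\gamma T}{\gamma!}(x^0)\Big\|_s\le\kappa^{-1/2}.
\]
The last bound is uniform in $\gamma$, because all these terms are bounded by the norm of $T$ on the polydisc of radius $\max(1,\|x^0\|_s)$.

The map $h\mapsto h-T(x^0+h)+y$ is then a contraction of the ball $\|h\|_s\le\kappa$. Its fixed point gives $x\in\mathcal C_s^N$ with $T(x)=y$ and $\|x\|_s<r_0/\omega$. The iteration starting at $h=0$ preserves vanishing at $y=\Xi=0$. So the image of $x$ in $K[[y]]^N$ is the restriction of $\delta(\pi y)/\pi$ to $V$.

By Proposition \ref{prop:additive}, we may substitute $\delta=\pi x$ in any correlation function. The result lies in $\mathcal C_s$. Writing it in the basis $\prod_j(1+\pi\Xi_j)^{\nu_j}$ and putting $t=\pi y$, we obtain the expansion, with $r'=s\omega$.

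For the last assertion, restrict one term of the expansion to the line through $v$. It has the form $e^{\lambda a}\sum_kb_ka^k/k!$ in a coordinate $a$. Here $\lambda\in\OO$, and $|b_k|$ decays geometrically by \eqref{eq:legendre}. Its $m$-th derivative at $0$ is
\[
\sum_k\binom mk\lambda^{m-k}b_k .
\]
If $|\lambda|<1$, this decays geometrically in $m$. If $|\lambda|=1$, it is $\lambda^m$ times a Mahler series with geometrically decaying coefficients. Such a series is locally analytic on $\Z_p$ by Amice's theorem \cite{Amice}, and $\lambda^m$ is locally analytic on $\Z/(\#\F-1)\times\Z_p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dichotomy}]
If $f=0$, then Theorem \ref{thm:expansion} says that every $\mathcal F|_V$ converges for $|t|\le r'$. By \eqref{eq:legendre}, this gives (c) for any $c<\log_p(r'/\omega)$. Clearly (c) implies (b).

Assume (b). Restricted to $V$ and reduced modulo $\mm$, the structure constants of $\star$ are divided power \emph{polynomials}. These form a ring in which every element without constant term is nilpotent. So the idempotents $e_i(0)$ lift over this ring. By uniqueness, the lifts are the reductions of the $e_i(t)|_V$.

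For $a\in H_\OO$, the derivative $\partial_a\delta_i$ is the trace of multiplication by $a\star e_i$. Its restriction to $V$ therefore also reduces to a divided power polynomial. So, in a basis of $V$, only finitely many of the numbers $\partial^\gamma\delta_i(0)\in\OO$ are units. The coefficient of $y^\gamma$ in $\delta_i(\pi y)/\pi$ is $\partial^\gamma\delta_i(0)\,\pi^{|\gamma|-1}/\gamma!$, and $\pi^{|\gamma|-1}/\gamma!\in\OO$. Hence each $\bar x_i$ is a polynomial, and $f=0$.
\end{proof}

\subsection{The Hasse--Witt operator and projective spaces}

Let $\bar H=H_\OO\otimes\F$. The \emph{Hasse--Witt operator} is the $p$-linear map $\mathsf h:\bar H\to\bar H$ with $\mathsf h(e_i(0))=\Pi_{i,p-1}\one$. Since $\sum_i\Pi_i=1$, we have $\mathsf h(\one)=0$. The proof below includes a computation of the $p$-curvature of $\nabla$; compare \cite{Chen}, where it is studied through quantum Steenrod operations.

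\begin{prop}\label{prop:HW}
Suppose that the $u_i$ are distinct and $p>N$. Then $\bar T=\mathrm{id}+\mathsf h$. For $\F$ large enough, the $p$-rank of $V$ is the $\F_p$-dimension of
\[
\{\,\ell|_{\bar V}\ :\ \ell\in\bar H^*,\ \ \ell\circ\mathsf h=-\ell^p\,\}.
\]
\end{prop}

\begin{proof}
Modulo $\mm$ the $\Pi_i$ are polynomials. They split $\bar H[z]$ into free $\nabla$-stable summands of rank one. Let $v(z)$, of degree $d$, generate the $i$-th summand. Then $\nabla v$ is a multiple of $v$ of degree at most $d+1$, so $\nabla v=(u_i+\kappa z)v$. Comparing coefficients of $z^{d+1}$ shows that $\kappa-d$ is an eigenvalue of $\mu$. Thus $\kappa\in\F_p$. Since
\[
(\nabla-u_i)(z^jv)=(j+\kappa)z^{j+1}v ,
\]
the operator $(\nabla-u_i)^p$ vanishes on this summand. Hence $\nabla^p=\sum_iu_i^p\Pi_i$. This matrix has degree at most $p$ in $z$, and the $u_i^p$ are distinct by (G3). Lagrange interpolation gives $\deg\Pi_i\le p(N-1)<p^2-1$. So only $j=0$ and $j=1$ occur in \eqref{eq:additive}.

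Define a $p^{-1}$-linear map $\mathsf v$ on $\bar H^*$ by $\ell\circ\mathsf h=-(\mathsf v\ell)^p$. The equation $\bar T(\bar x)=y$ gives
\[
\ell(\bar x)-\big((\mathsf v\ell)(\bar x)\big)^p=\ell(y).
\]
If a power of $\mathsf v$ kills $\ell$, it follows that $\ell(\bar x)$ is a polynomial. If $\mathsf v\ell=\ell$, it follows that $\ell(\bar x)=\xi_{\ell|_{\bar V}}$. For $\F$ large enough, forms of these two kinds span $\bar H^*$. So $W$ is spanned by the $\xi_{\ell|_{\bar V}}$ with $\mathsf v\ell=\ell$.

The map $\ell\mapsto\xi_\ell$ from $\bar V^*$ to series modulo polynomials is injective and $\F_p$-linear. Fixed vectors of a $p$-linear map that are independent over $\F_p$ are independent over $\F$. This gives the stated dimension.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:projective}]
Take $q=1$, and let $\eta$ be the hyperplane class. The small quantum ring is $\OO[\eta]/(\eta^N-1)$ and $c_1=N\eta$, so Proposition \ref{prop:HW} applies.

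Let $\zeta$ be a primitive $N$-th root of unity, and let $\gamma$ be the ring automorphism $\eta\mapsto\zeta\eta$. It permutes the idempotents, say $\gamma e_i=e_{\gamma i}$. It commutes with $\mu$ and satisfies $\gamma U\gamma^{-1}=\zeta U$. Therefore
\[
\gamma\,\Pi_i(z)\,\gamma^{-1}=\Pi_{\gamma i}(z/\zeta).
\]
Taking coefficients of $z^{p-1}$ gives $\gamma\mathsf h=\zeta^{1-p}\mathsf h\gamma$. Since $\mathsf h$ is $p$-linear, it commutes with $\zeta^{-1}\gamma$.

Give $\eta^k$ the weight $k-1\in\Z/N$. We have shown that $\mathsf h$ multiplies weights by $p$. It kills $\one$, which spans the space of weight $-1$. Since $p$ is a primitive root, every nonzero weight is carried to $-1$ by some power of $p$. So $\mathsf h$ is nilpotent on the span of the $\eta^k$ with $k\ne1$, and every $\ell$ with $\ell\circ\mathsf h=-\ell^p$ vanishes on that span. Thus $V=\langle\eta^2,\dots,\eta^{N-1}\rangle$ has $p$-rank zero.

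By the string and divisor equations, we may assume that all insertions $\eta^{k_1},\dots,\eta^{k_m}$ lie in $V$. The dimension constraint is
\[
\sum_i(k_i-1)=Nd+(N-4)(1-g).
\]
It determines $d$, and shows that $m\ge d-O_g(1)$. Now apply Theorem \ref{thm:dichotomy}(c) to the third derivatives of $F_g$ in the basis $\eta^k$.
\end{proof}

\end{document}
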